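# The Capacity of the Robust MISO Downlink with Many Users: A Rate-Distortion Formula via a Central Limit Theorem for Codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper considers the multiuser multi-input single-output (MISO) downlink in which each channel is an unknown point of a ball and stays fixed during transmission. Earlier work asks when single-stream beamforming is optimal among linear precoders. We ask what is optimal among all codes, when the number of users $K$ is large. For arbitrary presumed channels and radii, and over a range of powers that grows with $K$, we determine the capacity region to within $2+o(1)$ nats per user. The gap per user vanishes in the interference-limited regime, where the sum capacity is a Gaussian rate-distortion function. For Rayleigh presumed channels, we find the exact limiting capacity and the exact limiting rate of linear precoding at every load, radius and signal-to-noise ratio. Beamforming turns out to be asymptotically optimal among linear precoders, yet at full load it attains at most a third of capacity as the radius tends to zero. The converse rests on a central limit theorem that holds for every code, uniformly in the blocklength.

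## 1. Introduction

A multi-antenna base station can serve many users at once if it knows their channels well enough to control interference. With exact channel state information (CSI), dirty paper coding achieves the capacity region [5]. With inexact CSI, the standard deterministic model places each channel in a ball around a presumed value and demands reliable communication throughout the ball.

Two lines of work bear on this model. The first fixes a transmission scheme and optimizes it. For linear precoding this gives a semidefinite program [2], whose solutions are usually observed to have rank one. Song et al. [3] and Ma, Pan, So and Chang [1] proved the rank-one property for sufficiently small errors. Robust nonlinear precoders were designed in [4], and particular linear precoders were analyzed in large systems with random errors in [11]. These results do not say how much a different scheme could gain.

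The second line considers all codes, so that the model becomes a compound broadcast channel [6]. Inner and outer bounds are known for finitely many channel states, but they do not meet in general [7]. Structured codes give surprising gains in that setting [8], [9]. For continuous uncertainty, Davoodi and Jafar [10] proved that the degrees of freedom collapse. To our knowledge, no converse for the many-user ball model has been shown to be tight beyond the coefficient of the logarithm of the power.

### 1.1 Focus of this Paper and Contribution

We prove capacity theorems for the model of [1]. Theorem 1 treats arbitrary presumed channels and radii. Theorem 2 gives exact limits for a class of channels that includes the Rayleigh ensemble, both for arbitrary codes and for the design problem of [1].

The difficulty lies in the converse. The channel error is one fixed vector, while the blocklength tends to infinity. The resulting interference is a linear function of the codeword, so a code might be built to make it structured or decodable. Theorem 3 rules this out: once a negligible amount of information is revealed, the whole interference block is nearly Gaussian in relative entropy per symbol. Classical results on random projections, surveyed and strengthened by Reeves [12], concern projections of low dimension. Ours may have dimension arbitrarily larger than the number of random coefficients.

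Several ideas are borrowed. The lifted channel set of [1] suggests our choice of adversary. Revealing side information to weaken dependence is the pinning method [13], [14]. Testing a score function for additivity by Hermite expansion goes back to Brown [15]. The use of reverse hypercontractivity in converses is due to Liu, van Handel and Verdú [16].

### 1.2 Organization and Notations

Section 2 gives the background and Section 3 states the results. Sections 4 and 5 prove Theorems 1 and 2, and Section 6 concludes.

Logarithms are natural, and constants in $O(\cdot)$ are absolute. The leading $k\times k$ block of a matrix $C$ is $C_{[k]}$. Its $k$th pivot is $\pi_k(C)=\det C_{[k]}/\det C_{[k-1]}$. The $k$th unit vector is $\mathbf 1_k$.

## 2. Background Review

### 2.1 System Model

User $k$ receives $h_k^Hx(t)$ in $\mathcal{CN}(0,1)$ noise, where $x(t)\in\mathbb C^N$ and

$$h_k\in\mathcal U_k=\{h:\|h-\bar h_k\|\le\varepsilon_k\},\qquad \varepsilon_k>0 .$$

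Other noise powers are covered by rescaling $\bar h_k$ and $\varepsilon_k$.

A code of length $n$ maps independent uniform messages $W_1,\dots,W_K$ to an $n\times N$ matrix $X$ with rows $x(t)^H$ and $\|X\|_F^2\le nP$. After conjugation, user $k$ observes $y_k=Xh_k+\text{noise}$. Rates are achievable if each user's error probability tends to zero uniformly over $\mathcal U_k$. The decoders may know their channels, although our schemes do not need this.

For weights $1\ge\mu_1\ge\dots\ge\mu_K>0$, let $C_\mu$ be the supremum of $\sum_k\mu_kR_k$ over achievable rates. Since users can be relabeled, these numbers determine the capacity region.

Let $G=(\bar h_j^H\bar h_k)_{j,k}$ be the Gram matrix and $S=G^{1/2}$. The orthogonal projector onto the span of the $\bar h_k$ maps each $\mathcal U_k$ into itself, so projecting the codewords onto that span loses nothing. Hence the problem depends on the presumed channels only through $G$. In the proofs we take $N=K$ and $\bar h_k=S\mathbf 1_k$. The same reduction applies to linear precoding.

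### 2.2 The Robust Rate-Constrained Problem

In [1], transmit covariances $Q_1,\dots,Q_K\succeq0$ support the common rate $r$ if

$$\operatorname{Tr}(H_kQ_k)\ge(1-e^{-r})\Big(1+\sum_j\operatorname{Tr}(H_kQ_j)\Big)\tag{1}$$

for all $k$ and all $H_k=hh^H$ with $h\in\mathcal U_k$. Single-stream beamforming is the case in which every $Q_k$ has rank one.

**Fact 1** ([1, Sections 4.2 and 4.4]). *If (1) holds for these $H_k$, then it also holds for $H_k=mm^H+\Xi$ whenever $\Xi\succeq0$ and $\|m-\bar h_k\|^2+\operatorname{Tr}\Xi\le\varepsilon_k^2$.*

### 2.3 Problem Statement and Known Results

**Question:** *Which rates can be guaranteed by arbitrary codes, and how much of them does linear precoding deliver?*

We will reduce this question to known results on channels with exact CSI. For $q\in\mathbb R_+^K$ and $E\succeq0$, put $\mu_{K+1}=0$ and

$$\omega(q;E)=\sum_k(\mu_k-\mu_{k+1})\log\det\big(I+\operatorname{Diag}(q)_{[k]}E_{[k]}\big).$$

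This function is concave in $q$ and nondecreasing in $q$ and $E$. It satisfies $\omega(q;\tau E)=\omega(\tau q;E)$. For $\tau\ge1$ and $E'\succeq0$ it also satisfies

$$\omega(\tau q;E)\le\omega(q;E)+K\log\tau,\qquad \omega(q;E+E')\le\omega(q;E)+\sum_kq_kE'_{kk}.\tag{2}$$

**Fact 2** (Marton coding [17, Chapter 8]). *On a memoryless broadcast channel, let $W_1,\dots,W_K$ be finite-valued and possibly dependent, and let the input be a function of them. The rates $[I(W_k;y_k)-I(W_k;W_{<k})]^+$ are achievable at the expected cost of that input.*

**Fact 3** ([5], [18]). *Consider $n$ parallel downlinks with known channels $M=[m_1,\dots,m_K]$ and vectors of noise variances $v_1,\dots,v_n>0$. Let $\Omega_t\succ0$. Under the average constraint $\sum_tx(t)^H\Omega_tx(t)\le b$, the largest weighted sum rate is*

$$\max\Big\{\sum_t\omega(q_t;M^H\Omega_t^{-1}M):\ q_t\ge0,\ \sum_tv_t^Tq_t\le b\Big\}.$$

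This is the dual uplink form of the dirty paper region, after the substitution $x(t)\mapsto\Omega_t^{1/2}x(t)$. Diagonal uplink covariances suffice by the block Hadamard inequality.

Define

$$\mathcal B_M(Q,v)=\inf_{\Omega\succ0}\Big\{\operatorname{Tr}(\Omega Q)+\sup_{q\ge0}\big[\omega(q;M^H\Omega^{-1}M)-v^Tq\big]\Big\},$$

and note that $\mathcal B_M(0,v)=0$. Apply Fact 2 to the parallel channel of Fact 3, with $Q_t=\mathbb E\,x(t)x(t)^H$. This gives

$$\sum_k\mu_k\big[H(W_k|W_{<k})-H(W_k|y_k)\big]\le\sum_t\mathcal B_M(Q_t,v_t).\tag{3}$$

## 3. Main Results

For $d\in(0,\infty)^K$, define

$$\Psi_\mu(d)=\sup_{\Gamma\succeq0,\ G+\Gamma\succ0}\ \sum_k\mu_k\log\frac{\pi_k(G+\Gamma)}{d_k+\Gamma_{kk}}.\tag{4}$$

This is finite because $\pi_k(G+\Gamma)\le G_{kk}+\Gamma_{kk}$. It is nonnegative, as one sees by letting $\Gamma=tI$ with $t\to\infty$.

The converse assumes that, for some $\rho\ge1$, some $\delta\in(0,\frac12]$ and all $k$,

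$$K\ge(8\rho/\delta^2)^{15},\qquad P\varepsilon_k^2\le\rho K,\qquad\log(1+P\|\bar h_k\|^2)\le K^{1/15}.\tag{5}$$

**Theorem 1.** *Let $d_k=\varepsilon_k^2+K/P$. Every instance satisfies $C_\mu\ge\Psi_\mu(d)$. Under (5),*

$$C_\mu\le\Psi_\mu(d)+\min\Big\{2K,\ \sum_k\log\Big(1+\frac K{P\varepsilon_k^2}\Big)\Big\}+O(\delta K).\tag{6}$$

*When all weights equal one,*

$$\Psi_\mu(d)=\inf\big\{I(u;\hat u):\ u\sim\mathcal{CN}(0,G),\ \mathbb E|u_k-\hat u_k|^2\le d_k\text{ for all }k\big\}.\tag{7}$$

No condition is placed on the number of antennas or on the conditioning of $G$.

The ratio $P\varepsilon_k^2/K$ compares the interference caused by the channel error with the noise. Suppose these ratios tend to infinity uniformly while remaining $o(K^{1/15})$, and the last condition in (5) holds. Then the gap in (6) is $o(K)$. In this regime *the sum capacity is the rate-distortion function of a Gaussian source whose covariance is the Gram matrix and whose distortion levels are the squared radii*, up to $o(K)$. This function is the value of a convex determinant maximization problem [19].

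For exact results at finite power, call a sequence of instances *homogeneous with spectrum $\nu$* if the eigenvalues of $S$ stay in a fixed interval $[0,\bar s]$ and

$$\max_k\Big|\varphi(S)_{kk}-\int\varphi\,d\nu\Big|\to0\quad\text{for every continuous }\varphi .$$

Let $\varepsilon_k=\varepsilon$ and $P=K/a$, with $a>0$ and $0<\varepsilon^2<\int s^2d\nu$ fixed. A pair of continuous real functions $(m,\xi)$ on $[0,\bar s]$ is *admissible* if

$$\xi\ge0,\qquad\int\big[(s-m)^2+\xi\big]\,d\nu\le\varepsilon^2 .$$

For such a pair, put $\theta=m^2/(m^2+\xi+a)$.

**Theorem 2.** *Along a homogeneous sequence, the largest achievable common rate and the sum capacity per user both converge to*

$$\mathsf C=\inf_{(m,\xi)}\int-\log(1-\theta)\,d\nu .$$

*The largest common rate supported by (1) with total power $P$ converges to*

$$\mathsf L=\inf_{(m,\xi)}\ -\log\int(1-\theta)\,d\nu .$$

*Single-stream beamforming has the same limit $\mathsf L$. Both infima are over admissible pairs.*

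Thus the rank-one restriction costs nothing in the limit, however large the errors are. Linearity, on the other hand, can cost a great deal.

**Corollary 1.** *Let the $\bar h_k$ be independent $\mathcal{CN}(0,I/N)$ vectors, with $K/N\to\beta\in(0,\infty)$ and $0<\varepsilon<1$. Almost surely Theorem 2 applies, with $s^2$ following the Marchenko–Pastur law.*

1. *If $\beta<1$ and $\varepsilon^2+a\le\varepsilon(1-\sqrt\beta)$, then*
$$\mathsf C=\log\frac1{\varepsilon^2+a}-1-\frac{1-\beta}\beta\log(1-\beta).$$
2. *If $\beta=1$ and $a\le\varepsilon^2$, then $\mathsf C\ge\log\varepsilon^{-2}-2$, whereas $\mathsf L\le\frac13\log\varepsilon^{-2}+1$.*

The proof is in Appendix C.

**Remark 1.** These are large-system results. The exponent in (5) is not optimized, and the converse is not numerically useful for small $K$.

## 4. Proof of Theorem 1

The converse has three parts. The first is the central limit theorem. The second turns it into a single-letter outer bound. The third chooses the parameters of that bound by duality.

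### 4.1 Preliminaries

**Lemma 1.** *Let $(x,u)$ be jointly circular Gaussian, with $\mathbb E\|x\|^2\le P$ and $\operatorname{Cov}(u)=C\succ0$. If $D_k\ge1+\mathbb E|u_k-h^Hx|^2$ for all $h\in\mathcal U_k$, then the rates $[\log(\pi_k(C)/D_k)]^+$ are achievable.*

This is Marton coding with a distance decoder; see Appendix A. Take $x\sim\mathcal{CN}(0,\frac PKI)$, and let $u$ be $Sx$ plus an independent $\mathcal{CN}(0,\frac PK\Gamma)$ vector. Then $C=\frac PK(G+\Gamma)$, and we may take $D_k=\frac PK(d_k+\Gamma_{kk})$. This proves $C_\mu\ge\Psi_\mu(d)$.

The next lemma follows the method of [16].

**Lemma 2.** *Let $W$ be finite-valued, and let $u,\zeta$ be random vectors in $\mathbb R^n$ with $\mathbb E\,D(P_{\zeta|W,u,\Theta}\|\mathcal N(0,I))\le\Delta$. If $\gamma$ is an independent standard Gaussian vector and $0<t<1$, then*

$$H(W\,|\,u+\sqrt{1-t}\,\gamma,\Theta)\le H(W\,|\,u+\zeta,\Theta)+\Delta/t .$$

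*Proof.* Let $\gamma'$ be an independent copy of $\gamma$. For bounded $F\ge0$ and any law $\mathsf P$,

$$\mathbb E_\gamma\log\mathbb E_{\gamma'}F(\sqrt{1-t}\,\gamma+\sqrt t\,\gamma')\ge\tfrac1t\log\mathbb E F(\gamma)^t\ge\mathbb E_{\mathsf P}\log F-\tfrac1tD(\mathsf P\|\mathcal N(0,I)).$$

The first step is Borell's reverse hypercontractive inequality [20], and the second is the Gibbs variational inequality.

Let $p(w|y,\Theta)$ be the posterior of $W$ given $u+\zeta=y$ and $\Theta$. Apply the display with $F=p(W|u+\cdot\,,\Theta)$ and $\mathsf P=P_{\zeta|W,u,\Theta}$, and average. The function $w\mapsto\mathbb E_{\gamma'}p(w|y+\sqrt t\gamma',\Theta)$ is a probability distribution, and cross-entropy bounds entropy from above. The claim follows. ∎

### 4.2 Proof of Theorem 1: Part One

The notation of this subsection is local to it.

**Theorem 3.** *Let $\ell\ge2$ be an integer and $N\ge\ell^{15}$. Let $A$ be a real random $n\times N$ matrix with $\mathbb E\|A\|_F^2\le\ell nN$, where $n$ is arbitrary. Put $y=Ag+z$, with $g\sim\mathcal N(0,I/N)$ and $z\sim\mathcal N(0,I)$.*

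*There is a random variable $V$, generated from $A$ and auxiliary randomness, that satisfies $I(A;V)\le6nN/\ell$ and has the following property. Put*

$$\bar A=\mathbb E[A|V],\qquad\tilde A=A-\bar A,\qquad\Lambda=I+\mathbb E[\tilde A\tilde A^T|V]/N .$$

*For every $T$ jointly distributed with $A$,*

$$\mathbb E\,D\big(P_{y|g,V,T}\,\|\,\mathcal N(\bar Ag,\Lambda)\big)\le\frac{5n}\ell+\frac{I(A;T)}{\ell^2}.\tag{8}$$

*Here $(A,T)$, $g$, $z$ and the auxiliary randomness are mutually independent.*

*Proof.* For random vectors, write $\langle u,v\rangle=\mathbb E[u^Tv]/n$ and $|u|^2=\langle u,u\rangle$. Put $\eta=\ell^{-13/2}$.

A *probe* is an independent triple $(g,z',z'')$ with $g\sim\mathcal N(0,I/N)$ and $z',z''\sim\mathcal N(0,I/2)$. It determines

$$z=z'+z'',\qquad y'=Ag+z',\qquad y=y'+z''.$$

We will show that the score function of $y$ is nearly affine.

*Step 1: the side information.* Let $o_1,o_2,\dots$ be the pairs $(g,y')$ of independent probes. Let $O_1,O_2,\dots$ equal $3\ell^{-3}A$ plus independent standard Gaussian matrices. Draw $i$ uniformly from $\{0,\dots,\ell^4-1\}$ and $j$ uniformly from $\{0,\dots,\ell^{13}-1\}$. Set

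$$V_l=(i,j,O_1,\dots,O_i,o_1,\dots,o_{j+l}),\qquad V=V_1 .$$

The Gaussian capacity bound gives

$$I(A;V)\le\ell^4\cdot\tfrac92\ell^{-6}\cdot\ell nN+\ell^{13}\cdot\ell n\le6nN/\ell .$$

We will repeatedly use telescoping. Suppose a quantity is monotone in the observations and stays in an interval of length $R$. Averaged over $j$, one more $o$ changes it by at most $R\ell^{-13}$. Averaged over $i$, one more $O$ changes it by at most $R\ell^{-4}$.

For a fresh probe, put $f_l=\mathbb E[z|V_l,g,y]$. Then

$$|f_{l+1}-f_l|^2=|f_{l+1}|^2-|f_l|^2\le\eta^2.\tag{9}$$

*Step 2: the score is nearly additive.* Let $a,b$ be independent probes, and let $\alpha,\beta>0$ satisfy $\alpha^2+\beta^2=1$. Then $c=\alpha a+\beta b$ and $\beta a-\alpha b$ are also independent probes. Superscripts will indicate the probe.

Let $\mathcal G$ be generated by $(V_l,g^a,y^a,g^b,y^b)$. The pair $(g^b,y^b)$ is a noisier version of one further $o$, so (9) gives $|\mathbb E[z^a|\mathcal G]-f_l^a|\le\eta$. The same bound holds for $b$. It also holds for $c$, because the rotated probes generate the same $\mathcal G$. Since $z^c=\alpha z^a+\beta z^b$,

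$$|f_l^c-\alpha f_l^a-\beta f_l^b|\le3\eta.\tag{10}$$

*Step 3: the score is nearly linear in the noise.* Take $l=0$ and $\alpha=\beta=1/\sqrt2$, and condition on $(V_0,g^a,y'^a,g^b,y'^b)$. For $x\in\{a,b,c\}$, the vector $f_0^x$ is then a function of the Gaussian vector $z''^x$. Write its Hermite expansion as

$$f_0^x=\text{constant}+B^xz''^x+r^x,$$

where $r^x$ has degree at least two. Components of different degrees are orthogonal.

The linear part of $f_0^c-(f_0^a+f_0^b)/\sqrt2$ has squared norm

$$\tfrac12|(B^c-B^a)z''^a|^2+\tfrac12|(B^c-B^b)z''^b|^2\ge\tfrac14|(B^a-B^b)z''^a|^2 .$$

For the higher part, put $r=(r^a+r^b)/\sqrt2$. By Mehler's formula, conditioning on $z''^a$ or on $z''^b$ shrinks $|r^c|$ by a factor of at least two. Hence $\langle r^c,r\rangle\le|r^c||r|/\sqrt2$, and so

$$|r^c-r|^2\ge\tfrac12|r|^2\ge\tfrac14|r^a|^2 .$$

Together with (10), these bounds give

$$\big|f_0^a-\mathbb E[f_0^a|V_0,g^a,y'^a]-B^bz''^a\big|\le6\eta .$$

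The matrix $B^b$ depends only on $(V_0,g^b,y'^b)$, which we may identify with $V$. Write $f=f_1$. By (9), $f$ lies within $7\eta$ of the subspace of vectors of the form $\varphi(V,g,y')+B(V)z''$.

By symmetry, $\mathbb E[z''|V,g,y]=f/2$. The projection of $f$ onto that subspace is therefore $\mathbb E[f|V,g,y']+Jz''$, where

$$J=\mathbb E[ff^T|V],\qquad0\preceq J\preceq I .$$

Put $\tilde y=y-\bar Ag$, $s=f-J\tilde y$ and $\bar s=\mathbb E[s|V,g,y']$. We have shown that

$$|s-\bar s|\le7\eta.\tag{11}$$

*Step 4: the remainder $s$ is small.* Since $\mathbb E[f\tilde y^T|V]=\mathbb E[z\tilde y^T|V]=I$, we have $\langle f,s\rangle=0$. Thus

$$|s|^2=-\langle J\tilde y,s\rangle.\tag{12}$$

Now take $\alpha=\ell^{-3}$, and put $w=\alpha y^a+\beta z''^b$. Let $\mathcal H$ be generated by $(V,g^a,g^b,y'^b,w)$. Because $y^c=w+\beta y'^b$, both $s^c$ and $\bar s^b$ are $\mathcal H$-measurable.

The term $J\tilde y$ is exactly additive, so (10) also holds for $s$. With (11) this gives

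$$|s^a-\mathbb E[s^a|\mathcal H]|\le|s^a-(s^c-\beta\bar s^b)/\alpha|\le10\eta/\alpha .$$

Let $\kappa=|\mathbb E[\tilde y^a|\mathcal H]|$. From (12) and $|\tilde y|^2\le2\ell$ we obtain $|s|^2\le10\sqrt{2\ell}\,\eta/\alpha+\kappa|s|$. Hence

$$|s|^2\le29\ell^{-3}+\kappa^2 .$$

To bound $\kappa$, write $\tilde y^a=\tilde Ag^a+z^a$ and $w=\alpha Ag^a+\zeta$. The noise $\zeta=\alpha z^a+\beta z''^b$ has variance at least $1/2$ per coordinate and is independent of $(A,V,g^a,g^b,y'^b)$. Therefore

$$|\mathbb E[z^a|\mathcal H]|\le|\mathbb E[z^a|\zeta]|\le\sqrt2\,\alpha .$$

When $\|g^a\|\le2$, the observation $w$ can be simulated by adding independent noise to $O_{i+1}g^a/3$, whose noise variance is at most $4/9$. Put $V^+=(V,o_{j+2},O_{i+1})$. By telescoping, this event contributes at most

$$\frac{\mathbb E\|\mathbb E[\tilde A|V^+]\|_F^2}{nN}\le\ell(\ell^{-4}+\ell^{-13})$$

to $|\mathbb E[\tilde Ag^a|\mathcal H]|^2$. The complementary event contributes at most

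$$\ell\,\mathbb E\big[\|g\|^2;\ \|g\|>2\big]\le\ell\operatorname{Var}\|g\|^2=2\ell/N .$$

It follows that $\kappa^2\le3\ell^{-3}$, and so $|s|^2\le32\ell^{-3}$.

*Step 5: from score to entropy.* Given $(V,g)$, the score of $y$ is $-f$. Stam's inequality [21] says that a vector with Fisher information matrix $J'$ has entropy at least $\frac12\log\det(2\pi eJ'^{-1})$. Jensen's inequality in $g$ then gives

$$h(y|g,V)\ge\tfrac12\mathbb E\log\det(2\pi eJ^{-1}).$$

Given $V$, the matrix $\Lambda$ is the covariance of $\tilde y$, and $\Delta=J-\Lambda^{-1}$ is the error covariance of the best linear estimate of $f$ from $\tilde y$. Hence $\Delta\succeq0$ and $\mathbb E\operatorname{Tr}\Delta\le n|s|^2$.

Apply $\log(1+x^2)\le x$ to the singular values of $\Delta^{1/2}\Lambda^{1/2}$, and then use Cauchy–Schwarz. This yields

$$\tfrac12\mathbb E\log\det(2\pi e\Lambda)-h(y|g,V)\le\tfrac12\mathbb E\log\det(I+\Lambda\Delta)\le\tfrac12\sqrt{\mathbb E\operatorname{Tr}\Lambda\cdot\mathbb E\operatorname{Tr}\Delta}\le\frac{4n}\ell.\tag{13}$$

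*Step 6: conditioning on $T$.* Let $h_l=h(y|g,V_l)$. Conditional entropies of this kind lie in an interval of length $\frac n2\log(1+\ell)$, so telescoping gives $h_1-h_{\ell^2}\le n/\ell$.

Take $\ell^2$ fresh pairs $(g,y)$. Given $V$, they carry at most $I(A;T)$ information about $T$. In the chain rule for this information, each pair contributes at least $h_{\ell^2}-h(y|g,V,T)$. Thus

$$h(y|g,V)-h(y|g,V,T)\le n/\ell+I(A;T)/\ell^2 .$$

The left side of (8) equals $\frac12\mathbb E\log\det(2\pi e\Lambda)-h(y|g,V,T)$. Adding (13) completes the proof. ∎

### 4.3 Proof of Theorem 1: Part Two

Fact 1 tests a linear precoder against a lifted channel $mm^H+\Xi$. We now do the same for an arbitrary code, by reading $m$ and $\Xi$ as the mean and covariance of a random channel.

**Proposition 1.** *Assume (5). Let $M=[m_1,\dots,m_K]$, $c\in\mathbb R^K_+$ and $\Xi$ satisfy*

$$\operatorname{Tr}\Xi=1,\qquad0\preceq\Xi\preceq\frac2{\delta K}I,\qquad\|m_k-\bar h_k\|^2+c_k\le(1-\delta)\varepsilon_k^2.\tag{14}$$

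*Define $v(Q)_k=1+c_k\operatorname{Tr}(\Xi Q)$. Suppose that $b_1\ge0$ and $\mathcal B_M(Q,v(Q))\le b_0+b_1\operatorname{Tr}Q$ for all $Q\succeq0$. Then*

$$C_\mu\le b_0+b_1P+O(\delta K).$$

*Proof.* Consider a sequence of reliable codes with rates $R_k$. Put $\ell=\lfloor K^{1/15}\rfloor$, so that $\ell\ge4\rho/\delta^2$. The single-user capacity bound and (5) give $R_k\le2\ell$.

*Step 1: a random channel in the ball.* Draw $e\sim\mathcal{CN}(0,\Xi)$ once, and let $h_k=m_k+\sqrt{c_k}\,e$. The variable $\|h_k-\bar h_k\|^2$ has mean at most $(1-\delta)\varepsilon_k^2$ and variance at most $\varepsilon_k^4\|\Xi\|$. By Chebyshev's inequality, $h_k\notin\mathcal U_k$ with probability at most $2/(\delta^3K)$. Fano's inequality therefore gives, for large $n$,

$$H(W_k|y_k,e)=O(\delta n).$$

*Step 2: replacing the interference by Gaussian noise.* Put $\kappa=P/(2\rho K)$, so that $\kappa c_k\le\frac12$. Split the receiver noise as

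$$y_k=(Xm_k+z_k)+\sqrt{c_k}\,(Xe+\sqrt\kappa\,z_0),$$

where $z_0\sim\mathcal{CN}(0,I)$ and $z_k\sim\mathcal{CN}(0,(1-\kappa c_k)I)$ are independent.

In real coordinates, $\sqrt{2/\kappa}\,(Xe+\sqrt\kappa z_0)$ has the form $Ag+z$ of Theorem 3. Here $A$ is the $2n\times2K$ real form of $\sqrt{2K/\kappa}\,X\Xi^{1/2}$, and

$$\frac{\|A\|_F^2}{4nK}\le\frac{\|\Xi\|P}\kappa\le\frac{4\rho}\delta\le\ell .$$

Theorem 3 supplies one $V$, common to all users, with

$$I(W_1,\dots,W_K;V)\le24nK/\ell=O(\delta nK).\tag{15}$$

For user $k$, take $T=(W_k,Xm_k+z_k)$. By (5),

$$I(A;T)\le nR_k+n\log(1+2P\|m_k\|^2)=O(n\ell).$$

So the right side of (8) is $O(n/\ell)=O(\delta^2n)$.

Put $\tilde X=X-\mathbb E[X|V]$ and $\Sigma=\mathbb E[\tilde X\Xi\tilde X^H|V]$. Since $e$ is circular, $\mathcal N(0,\Lambda)$ is the real form of $\mathcal{CN}(0,\frac2\kappa(\Sigma+\kappa I))$. Subtract the known mean, whiten by $\Lambda^{-1/2}$, and apply Lemma 2 with $\Theta=(g,V)$ and $t=\delta$. This replaces the second term of $y_k$ by Gaussian noise of covariance $(1-\delta)c_k(\Sigma+\kappa I)$, independent of the messages given $V$. The conditional entropy of $W_k$ remains $O(\delta n)$. If $c_k=0$, no replacement is needed.

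The total noise covariance now dominates $(1-\delta)(I+c_k\Sigma)$, and reducing the noise cannot increase the conditional entropy. Hence

$$H(W_k|\tilde y_k,V)=O(\delta n),\qquad\tilde y_k=\tilde Xm_k+\mathcal{CN}\big(0,(1-\delta)(I+c_k\Sigma)\big).\tag{16}$$

*Step 3: reduction to parallel channels.* The messages are independent, so (15) and (16) give

$$n\sum_k\mu_kR_k\le\sum_k\mu_k\big[H(W_k|W_{<k},V)-H(W_k|\tilde y_k,V)\big]+O(\delta nK).$$

Fix the value of $V$, and multiply $\tilde X$ and all outputs by a unitary $n\times n$ matrix that diagonalizes $\Sigma$. Let $Q_t$ be the conditional covariance of the $t$th transformed input vector. The $t$th eigenvalue of $\Sigma$ is then $\operatorname{Tr}(\Xi Q_t)$. We thus have parallel downlinks with noise vectors $(1-\delta)v(Q_t)$.

By (3) and the first inequality in (2), the weighted sum of entropy differences at this value of $V$ is at most

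$$\sum_t\mathcal B_M(Q_t,v(Q_t))+nK\log\frac1{1-\delta}.$$

Apply the hypothesis and average over $V$, using $\mathbb E\sum_t\operatorname{Tr}Q_t\le nP$. ∎

### 4.4 Proof of Theorem 1: Part Three

The optimality conditions of (4) produce the parameters that Proposition 1 needs.

**Proposition 2.** *For every $d>0$ and $\delta>0$, there are $M$, $c\ge0$, $E\succeq0$ and $0\preceq\Omega\preceq I$ such that*

$$\|m_k-\bar h_k\|^2+c_k\le d_k,\qquad M^H(\Omega+\delta I)^{-1}M\preceq E,$$

$$\omega(q;E)-c^Tq\le\Psi_\mu(d)+\delta-\operatorname{Tr}\Omega\quad\text{for all }q\ge0.\tag{17}$$

*Proof.* Subtract $\eta\operatorname{Tr}\Gamma$ from the objective in (4), where $\eta>0$. The maximum is now attained, say at $\Gamma$. As $\eta\to0$, the penalized maximum tends to $\Psi_\mu(d)$, and so $\eta\operatorname{Tr}\Gamma\to0$.

Write $G+\Gamma=LL^H$ with $L$ lower triangular, and define

$$\Phi=L^{-H}\operatorname{Diag}(\mu)L^{-1},\qquad Z=L^{-H}\operatorname{Diag}(\mu)^2L^{-1},\qquad p_k=\frac{\mu_k}{d_k+\Gamma_{kk}}+\eta,\qquad D=\operatorname{Diag}(p).$$

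We have

$$\sum_k\mu_k\log\pi_k(G+\Gamma)=\sum_k(\mu_k-\mu_{k+1})\log\det(G+\Gamma)_{[k]},$$

whose gradient in $\Gamma$ is $\Phi$. The first-order conditions are therefore

$$\Phi\preceq D,\qquad\Phi\Gamma=D\Gamma .$$

Set

$$E=\Phi^{-1}-D^{-1},\qquad M=S\Phi E,\qquad\Omega=S\Phi E\Phi S,\qquad c=\nabla_q\omega(p;E).$$

Then $E\succeq0$, $c\ge0$ and $E\Phi\Gamma=0$. Moreover,

$$0\preceq\Omega\preceq S\Phi S\preceq S(G+\Gamma)^{-1}S\preceq I .$$

With $Y=S\Phi E^{1/2}$, we have

$$M^H(\Omega+\delta I)^{-1}M=E^{1/2}Y^H(YY^H+\delta I)^{-1}YE^{1/2}\preceq E .$$

Next, $D^{-1}+E=L\operatorname{Diag}(\mu)^{-1}L^H$, and

$$\det(I+D_{[k]}E_{[k]})=\det D_{[k]}\,\det(D^{-1}+E)_{[k]} .$$

Evaluating and differentiating these determinants gives

$$\omega(p;E)=\sum_k\mu_k\log\frac{p_k\pi_k(G+\Gamma)}{\mu_k},\qquad c_k=\frac{\mu_k}{p_k}-\frac{Z_{kk}}{p_k^2}.$$

The first expression is at most $\Psi_\mu(d)+\eta\sum_k(d_k+\Gamma_{kk})$. For small $\eta$ this is at most $\Psi_\mu(d)+\delta$.

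Since $M-S=-S\Phi D^{-1}$ and $\Phi G\Phi=Z-\Phi\Gamma\Phi=Z-D\Gamma D$,

$$\|m_k-\bar h_k\|^2+c_k=\frac{\mu_k}{p_k}-\Gamma_{kk}\le d_k .$$

Finally, $E\Phi\Gamma=0$ gives

$$\operatorname{Tr}\Omega=\operatorname{Tr}(E\Phi G\Phi)=\operatorname{Tr}(EZ)=\sum_k\Big(\mu_k-\frac{Z_{kk}}{p_k}\Big)=c^Tp .$$

Concavity yields $\omega(q;E)-c^Tq\le\omega(p;E)-c^Tp$, which is (17). ∎

We now prove the two bounds in (6). In each case we apply Proposition 2 and put

$$\Omega'=\Omega+\delta I,\qquad\Xi=\Omega'/\operatorname{Tr}\Omega',\qquad\tau=\operatorname{Tr}(\Xi Q).$$

This $\Xi$ satisfies (14). Since $\mathcal B_M(0,v)=0$, only $Q\ne0$ needs attention, and then $\tau>0$. Directly from (4),

$$\Psi_\mu(d')\le\Psi_\mu(d)+\sum_k\log(d_k/d'_k)\quad\text{whenever }d'\le d.\tag{18}$$

*The logarithmic bound.* Apply Proposition 2 with $d'_k=(1-\delta)\varepsilon_k^2$. Use $\Omega'/\tau$ in the definition of $\mathcal B_M$. By (17),

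$$\mathcal B_M(Q,v(Q))\le\operatorname{Tr}\Omega'+\sup_q\big[\omega(\tau q;E)-\tau c^Tq\big]\le\Psi_\mu(d')+\delta+\delta K .$$

Proposition 1 and (18) give the logarithmic bound in (6).

*The bound $2K$.* Put $a=K/P$, and apply Proposition 2 with $d'_k=(1-\delta)\varepsilon_k^2+a$. Define

$$\lambda_k=1-a/d_k',\qquad m_k'=\bar h_k+\sqrt{\lambda_k}(m_k-\bar h_k),\qquad c_k'=\lambda_kc_k .$$

Then $(M',c',\Xi)$ satisfies (14). Let $R=M'-M$, with columns $r_k$. Since $(1-\sqrt\lambda)^2\le1-\lambda$,

$$\|r_k\|^2+(1-\lambda_k)c_k\le a .$$

Put $\tau'=\min\{\tau,1/a\}$. It follows that $v(Q)_k=1+c_k'\tau\ge\|r_k\|^2/a+c_k\tau'$.

Use the matrix $\Omega'/\tau'+aI$ in the definition of $\mathcal B_{M'}$. Subadditivity of $(M,\Omega)\mapsto M^H\Omega^{-1}M$ gives

$$M'^H(\Omega'/\tau'+aI)^{-1}M'\preceq\tau'E+R^HR/a .$$

Also, $\operatorname{Tr}(\Omega'Q)/\tau'\le\operatorname{Tr}\Omega'+(1+\delta)a\operatorname{Tr}Q$. By (2) and (17),

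$$\mathcal B_{M'}(Q,v(Q))\le\Psi_\mu(d')+\delta+\delta K+(2+\delta)a\operatorname{Tr}Q .$$

Proposition 1 and (18) now complete (6). Identity (7) is proved in Appendix B. ∎

## 5. Application to Homogeneous Channels: Proof of Theorem 2

### 5.1 The Upper Bounds

Replacing $(m,\xi)$ by $(m+\eta(s-m),\ (1-\eta)^2\xi+\eta\varepsilon^2)$ makes $\xi$ positive and the integral constraint strict. As $\eta\to0$, the change in $\theta$ tends to zero uniformly. So it suffices to treat pairs with these two properties.

Fix such a pair, and set

$$M=m(S),\qquad c_k=\operatorname{Tr}\xi(S)/K,\qquad\Xi=\xi(S)/\operatorname{Tr}\xi(S).$$

For each sufficiently small $\delta$, homogeneity gives (5) and (14) when $K$ is large.

*Arbitrary codes.* Take all weights equal to one. For $Q\neq0$, put $u=\operatorname{Tr}Q/K$ and

$$\theta_u=\frac{m^2}{m^2+\xi+1/u}.$$

All entries of $v(Q)$ equal $v_0=1+\operatorname{Tr}(\xi(S)Q)/K$. Choose any $\vartheta>\max_k\theta_u(S)_{kk}$, and let

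$$\Omega=\frac\vartheta{v_0}\big(\xi(S)+I/u\big),\qquad\text{so that}\quad\operatorname{Tr}(\Omega Q)=K\vartheta .$$

At the point with all $q_k=\vartheta/v_0$, the $k$th partial derivative of $\omega(q;M^H\Omega^{-1}M)$ is $(v_0/\vartheta)\theta_u(S)_{kk}\le v_0$. The tangent bound at this point gives

$$\mathcal B_M(Q,v(Q))\le-\operatorname{Tr}\log(I-\theta_u(S))+K\vartheta-\operatorname{Tr}\theta_u(S).$$

Because $\xi>0$, the functions $\theta_u$ for $0\le u\le\infty$ form a compact family in the uniform norm and are bounded away from one. Let $\vartheta$ decrease to its lower limit. Homogeneity then gives, uniformly in $Q$,

$$\mathcal B_M(Q,v(Q))\le K\psi(u)+o(K),\qquad\psi(u)=\int\log\Big(1+\frac{um^2}{1+u\xi}\Big)d\nu .$$

The function $\psi$ is concave and nondecreasing. Bound it by its tangent at $u=1/a$, apply Proposition 1, and let $K\to\infty$ and then $\delta\to0$. The limit superior of the sum capacity per user is at most $\psi(1/a)=\int-\log(1-\theta)\,d\nu$. Taking the infimum over pairs gives $\mathsf C$.

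*Linear precoding.* By Fact 1, constraint (1) holds for $H_k=m_km_k^H+\xi(S)/K$. Put $T=(m^2+\xi+a)(S)$. Then

$$H_k\preceq\big(\theta(S)_{kk}+1/K\big)T,\qquad\sum_kH_k=T-aI .$$

Let $Q=\sum_kQ_k$, so that $K\ge a\operatorname{Tr}Q$. Summing (1) over $k$ gives

$$(1-e^{-r})\operatorname{Tr}(TQ)\le\Big(\max_k\theta(S)_{kk}+\frac1K\Big)\operatorname{Tr}(TQ).$$

Thus $e^{-r}\ge\int(1-\theta)\,d\nu-o(1)$, and $\limsup r\le\mathsf L$.

### 5.2 The Lower Bounds

Let $\varphi(\theta)$ be either $-\log(1-\theta)$ or $\theta+\eta\theta^2$ with $\eta>0$. For $t>0$ and each $s$, minimize

$$\varphi(m^2/T)+t\,(s^2-2sm+T-a)\quad\text{over }T\ge m^2+a.\tag{19}$$

Here $T=m^2+\xi+a$, so the expression multiplying $t$ is the distortion $(s-m)^2+\xi$.

Problem (19) is convex, and its minimizer is unique. Indeed, along a segment of minimizers, strict convexity of $\varphi$ forces $m^2/T$ to be constant. This forces $m$ to be constant, and then $T$ as well.

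Comparison with $(m,\xi)=(0,0)$ shows that the distortion is at most $s^2$ and that $\varphi(\theta)\le ts^2$. The minimizer is therefore bounded, and by uniqueness it is continuous in $(s,t)$. As $t\to0$ we get $m\to0$, so the distortion tends to $s^2$. Comparison with $(m,\xi)=(s,0)$ shows that the distortion tends to zero as $t\to\infty$. We may therefore choose $t$ so that the distortion integrates to $\varepsilon^2$.

Define

$$b=\sqrt{\varphi'(\theta)},\qquad f=bm/T,\qquad w=b-fm=b(1-\theta).$$

The optimality conditions of (19) are

$$f^2\le t,\qquad(t-f^2)\xi=0,\qquad t(s-m)=fw .$$

With $\zeta=w\sqrt{1-f^2/t}$, they imply

$$b-fs=\zeta\sqrt{1-f^2/t},\qquad\zeta^2=w^2-t(s-m)^2.\tag{20}$$

Since $\varepsilon^2<\int s^2d\nu$, we have $\int f^2d\nu>0$. Let $g\sim\mathcal{CN}(0,I)$, and put

$$x=\kappa f(S)g,\qquad u=\kappa b(S)g,\qquad\kappa^2=P/\operatorname{Tr}f(S)^2 .$$

For $h=\bar h_k+e$, the first identity in (20) gives

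$$b(S)\mathbf 1_k-f(S)h=\begin{bmatrix}\sqrt{I-f(S)^2/t}&\ -f(S)/\sqrt t\end{bmatrix}\begin{bmatrix}\zeta(S)\mathbf 1_k\\ \sqrt t\,e\end{bmatrix}.$$

The first factor has orthonormal rows. Also, $\kappa^{-2}\to a\int f^2d\nu$. Hence, uniformly in $k$ and $h\in\mathcal U_k$,

$$\begin{aligned}\kappa^{-2}\big(1+\mathbb E|u_k-h^Hx|^2\big)&\le\int(af^2+\zeta^2)\,d\nu+t\varepsilon^2+o(1)\\&=\int\big[w^2+f^2(\xi+a)\big]d\nu+o(1)\\&=\int b^2(1-\theta)\,d\nu+o(1).\end{aligned}\tag{21}$$

*Arbitrary codes.* Take $\varphi=-\log(1-\theta)$, so that $b^2(1-\theta)=1$. Put $B=b(S)^2$. For any ordering of the users, Lemma 1 and (21) give the rates $\log\pi_k(B)-o(1)$, with pivots taken in that order.

The vectors of log-pivots are the vertices of the base polytope of the submodular function $\mathcal A\mapsto\log\det B_{\mathcal A}$, where $B_{\mathcal A}$ is a principal submatrix [22]. Operator concavity of the logarithm gives

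$$\sum_{k\in\mathcal A}(\log B)_{kk}\le\log\det B_{\mathcal A},$$

with equality for the full set. So the diagonal of $\log B$ belongs to that polytope. Time sharing among the orderings gives every user the rate

$$(\log B)_{kk}-o(1)=\int-\log(1-\theta)\,d\nu-o(1)\ge\mathsf C-o(1).$$

*Beamforming.* Take $\varphi=\theta+\eta\theta^2$, so that $1\le b\le1+\eta$. The signal $x$ is single-stream beamforming with data symbols $g_k$ and beamformers $\kappa f(S)\mathbf 1_k$.

We have $\mathbb E|g_k-u_k/\kappa|^2\le\eta^2$. By (21), dividing the received symbol by $\kappa$ estimates $g_k$ with mean squared error at most

$$\int(1-\theta)\,d\nu+O(\eta)+o(1)\le e^{-\mathsf L}+O(\eta)+o(1).$$

The smallest linear mean squared error is $1/(1+\mathrm{SINR})$. Letting $K\to\infty$ and then $\eta\to0$ shows that beamforming attains $\mathsf L$. ∎

## 6. Conclusion

With many users, a code cannot profit to first order from the fact that a channel error in a ball stays fixed. This leads to single-letter descriptions of the robust downlink's capacity. In homogeneous systems the rank-one restriction studied in [1] is asymptotically free, while the restriction to linear precoding can lose two thirds of the rate. The exact capacity for a fixed number of users remains open, as does the removal of the two-nat gap for inhomogeneous channels at moderate power.

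## Appendix

### A. Proof of Lemma 1

Delete the users whose stated rate is zero; this can only increase the other pivots. By shrinking $(x,u)$ slightly, we may assume $\mathbb E\|x\|^2<P$.

Fix a small $\eta>0$. For user $k$, draw $e^{nR_k}$ bins, each containing $e^{nR_k'}$ words with independent $\mathcal{CN}(0,C_{kk})$ entries, where

$$R_k'=\log\frac{C_{kk}}{\pi_k(C)}+\eta=I(u_k;u_{<k})+\eta .$$

By the covering lemma [17], the encoder can successively choose one word from each message bin so that the empirical covariance of the chosen words converges to $C$ in probability. It draws the transmitted block from the conditional law of $x$ given $u$. This draw is part of the random code.

With probability tending to one, the power constraint holds and the chosen word of user $k$ has two properties. Its energy is at least $n(C_{kk}-\eta)$, and for all $h\in\mathcal U_k$ its squared distance from the received block is at most $n(D_k+\eta)$. The decoder searches for a word with these properties. A block that violates the power constraint is replaced by zero.

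Words in other bins are independent of the received block. Multiplying the volume of the decoding ball by the largest density allowed by the energy condition shows that each such word passes with probability at most

$$\Big(\frac{D_k+\eta}{C_{kk}}\,e^{\eta/C_{kk}}\Big)^n .$$

Changing $h$ to $h'$ moves the received block by at most $\sqrt{nP}\,\|h-h'\|$. A finite net of $\mathcal U_k$, independent of $n$, therefore makes the union bound uniform in $h$, at the price of an arbitrarily small increase in radius. For small $\eta$, the error probability tends to zero whenever $R_k<\log(\pi_k(C)/D_k)$. ∎

### B. Proof of (7)

Let $\hat u$ meet the distortion constraints, and let $z\sim\mathcal{CN}(0,\Gamma)$ be independent of $(u,\hat u)$. Then

$$I(u;\hat u)\ge I(u+z;\hat u)\ge h(u+z)-\sum_kh(u_k+z_k-\hat u_k)\ge\log\frac{\det(G+\Gamma)}{\prod_k(d_k+\Gamma_{kk})}.$$

So the infimum in (7) is at least $\Psi_\mu(d)$.

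Conversely, take the objects in the proof of Proposition 2 with unit weights. Then $u+z$ has covariance $\Phi^{-1}=E+D^{-1}$. Generate $\hat u=E\Phi(u+z)+\text{independent Gaussian noise}$ so that $\hat u$ and $u+z-\hat u$ are independent, with covariances $E$ and $D^{-1}$.

Since $E\Phi\Gamma=0$, the vector $u-\hat u$ is independent of $z$. Hence $\mathbb E|u_k-\hat u_k|^2=1/p_k-\Gamma_{kk}\le d_k$. Moreover,

$$I(u;\hat u)\le I(u+z;\hat u)=\log\det(D\Phi^{-1})=\omega(p;E)\le\Psi_\mu(d)+\delta .$$

Let $\delta\to0$. ∎

### C. Proof of Corollary 1

Almost surely, the spectrum of $G$ is bounded and converges to the Marchenko–Pastur law [23]. The law of $G$ is unitarily invariant. Given the eigenvalues, $\varphi(S)_{kk}$ is therefore a Lipschitz function of a uniform unit vector, with mean $\operatorname{Tr}\varphi(S)/K$. Concentration on the sphere, a union bound over $k$ and the Borel–Cantelli lemma give homogeneity, first for a countable dense set of $\varphi$ and then for all continuous $\varphi$.

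For $\beta\le1$, the Marchenko–Pastur law satisfies

$$\int\log s^2\,d\nu=-1-\frac{1-\beta}\beta\log(1-\beta),$$

read as $-1$ at $\beta=1$. Put $d=\varepsilon^2+a$. Cauchy–Schwarz gives

$$\frac1{1-\theta}=1+\frac{m^2}{\xi+a}\ge\frac{s^2}{(s-m)^2+\xi+a}.$$

By Jensen's inequality,

$$\mathsf C\ge\int\log s^2\,d\nu-\log d.\tag{22}$$

In case 1, the support of $\nu$ lies in $s\ge1-\sqrt\beta$. On the support, take $m=s-d/s$ and $\xi=\varepsilon^2-d^2/s^2\ge0$, and extend both continuously with $\xi\ge0$. This pair is admissible and has $1-\theta=d/s^2$, so equality holds in (22).

In case 2, (22) gives $\mathsf C\ge\log\varepsilon^{-2}-1-\log2$. The density of $\nu$ is $\sqrt{4-s^2}/\pi$ on $[0,2]$. Put $s_0=(\varepsilon^2/2)^{1/3}$, and take $\xi=0$ and $m=\min\{s,2(s-s_0)^+\}$. The distortion integrates to at most $s_0^2\,\nu[0,2s_0]\le\varepsilon^2$. Also,

$$\int(1-\theta)\,d\nu\ge\nu[0,s_0]\ge s_0/2 .$$

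Thus $\mathsf L\le\log(2/s_0)\le\frac13\log\varepsilon^{-2}+1$. ∎
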